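\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\de}{\,\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CE}{\mathcal E}
\newcommand{\CR}{\mathcal R}
\newcommand{\CX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

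\begin{document}

\title{Weyl's law for the Steklov problem with measurable conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weyl's law for the Dirichlet and Neumann eigenvalues of a divergence form operator holds for all bounded measurable elliptic coefficients. For Steklov eigenvalues, it has been established under the assumption that the coefficients are continuous at the boundary. We find the exact condition, on Lipschitz domains of any dimension. For an isotropic conductivity, the Weyl formula holds if and only if the weak boundary values of the conductivity are attained strongly. For anisotropic conductivities we give a necessary and sufficient condition in terms of fluxes. In particular, Weyl's law holds for conductivities of bounded variation, while in $H^{1/2}$ the leading coefficient need not exist. The proof combines the localisation scheme of Birman and Solomyak with an averaged variational principle, applied to trial functions that carry correctors.
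\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Steklov eigenvalues for rough conductivities}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $d=n+1\ge2$, with outward unit normal $\nu$ and surface measure $S$. A \emph{conductivity} is a measurable field $A$ of real symmetric matrices on $\Omega$ such that $K^{-1}I\le A\le KI$ for some $K\ge1$. It is \emph{isotropic} if $A=aI$. We fix a weight $\varrho$ which is positive almost everywhere on $\del\Omega$ and belongs to $\CX$, where $\CX=L^n(\del\Omega)$ if $n\ge2$ and $\CX=L\log L(\del\Omega)$ if $n=1$. The main case is $\varrho=1$. The Steklov problem
\begin{equation}\label{prob}
\begin{cases}
\dv(A\nabla u)=0&\text{in }\Omega,\\
A\nabla u\cdot\nu=\sigma\varrho u&\text{on }\del\Omega
\end{cases}
\end{equation}
has eigenvalues $0=\sigma_0<\sigma_1\le\dots\nearrow\infty$. Let $N(\sigma)$ be the number of those less than $\sigma$. If $A$ is continuous up to the boundary, with boundary values $b$, then Weyl's law reads
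\begin{equation}\label{weyl}
N(\sigma)=W(b)\,\sigma^n+o(\sigma^n),\qquad
W(b)=\frac{\omega_n}{(2\pi)^n}\int_{\del\Omega}\frac{\varrho^n\de S}{(b\nu\cdot\nu)^{(n-1)/2}(\det b)^{1/2}},
\end{equation}
where $\omega_n$ is the volume of the unit ball of $\R^n$.

Formula \eqref{weyl} goes back to Sandgren \cite{San}, and the smoothness he required was gradually reduced, see \cite{Sus,Agr}. Lipschitz boundaries were reached in \cite{KLP} for the Laplacian in two dimensions, and by Rozenblum \cite{Roz} in all dimensions. Rozenblum's theorem, which is the closest to the present work, allows $A$ to be measurable inside $\Omega$ but asks it to be continuous at every boundary point.

For the Dirichlet and Neumann problems, Birman and Solomyak \cite{BS1,BS2} showed that no regularity of $A$ is needed at all. This raises two questions. Does $\sigma^{-n}N(\sigma)$ converge for every conductivity? Under exactly which assumption is \eqref{weyl} valid? To our knowledge, both have remained open. We show that the answer to the first is negative, and we answer the second by a necessary and sufficient condition.

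The constant $W(b)$ only makes sense if $A$ has boundary values of some kind. Set $\Omega_r=\{x\in\Omega:\dist(x,\del\Omega)<r\}$.

\begin{defi}\label{def:trace}
A bounded measurable matrix field $b$ on $\del\Omega$ is the \emph{weak trace} of $A$ if
\[
\lim_{r\to0}\frac1r\int_{\Omega_r}\varphi A\de x=\int_{\del\Omega}\varphi\, b\de S\qquad\text{for all }\varphi\in C(\overline\Omega).
\]
It is a \emph{strong trace} if
\[
\lim_{r\to0}\int_{\del\Omega}\Big(r^{-d}\int_{\Omega\cap B(x,r)}|A(x')-b(x)|\de x'\Big)\de S(x)=0.
\]
\end{defi}

\begin{theorem}\label{thm:scalar}
Let $A$ be an isotropic conductivity with weak trace $b$. Then Weyl's law \eqref{weyl} holds if and only if $b$ is a strong trace. If it is not, then $\limsup_{\sigma\to\infty}\sigma^{-n}N(\sigma)>W(b)$.
\end{theorem}

The theorem locates the threshold on the Sobolev scale. Weyl's law holds for conductivities of bounded variation and for those in $W^{s,p}$ with $sp>1$. On the other hand, there is an isotropic conductivity on the ball which lies in $W^{1/p,p}$ for all $1<p<\infty$ and for which $\sigma^{-n}N(\sigma)$ has no limit. See Propositions \ref{prop:good} and \ref{prop:bad}.

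\subsection{Boundary values in flux}
An anisotropic conductivity can oscillate near the boundary without affecting the leading term. The following notion singles out the harmless oscillations.

\begin{defi}\label{def:flux}
Uniformly bounded matrix fields $M_j$ on an open set $O\subset\R^d$ \emph{converge in flux} to a constant matrix $M$ if
\[
\int\varphi\,(M_j-M)\nabla w_j\de z\longrightarrow0
\]
for every $\varphi\in C_c^\infty(O)$ and every sequence $(w_j)$ bounded in $H^1_\loc(O)$.
\end{defi}

Equivalently, $M_j\to M$ weak-$*$ and $\dv M_j\to0$ in $H^{-1}_\loc$, see Lemma \ref{lem:flux}. This condition is familiar in homogenisation theory as the case in which the homogenised matrix equals the arithmetic mean \cite{MT,JKO}.

At almost every $x\in\del\Omega$ the domain has a tangent half-space $T_x=\{z:z\cdot\nu(x)<0\}$. The \emph{blow-up} $A_{x,r}(z)=A(x+rz)$ is defined on any given compact subset of $T_x$ once $r$ is small.

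\begin{defi}\label{def:fluxtrace}
We call $b$ a \emph{flux trace of $A$ along a sequence} $r_j\to0$ if every subsequence has a further subsequence along which, for almost every $x\in\del\Omega$, the blow-ups $A_{x,r_j}$ converge in flux to $b(x)$ on $T_x$. We call $b$ a \emph{flux trace} if this holds for all sequences $r_j\to0$.
\end{defi}

Every strong trace is a flux trace, and every flux trace is a weak trace (Section \ref{sec:traces}). Our general result also involves the Riesz mean
\[
\CR(\sigma)=\sum_k(\sigma-\sigma_k)_+=\int_0^\sigma N(s)\de s.
\]

\begin{theorem}\label{thm:main}
Let $A$ be a conductivity with weak trace $b$. Then
\begin{equation}\label{riesz}
\liminf_{\sigma\to\infty}\sigma^{-n-1}\CR(\sigma)\ge\frac{W(b)}{n+1},
\end{equation}
and the following statements are equivalent:
\begin{enumerate}
\item[(i)] Weyl's law \eqref{weyl} holds;
\item[(ii)] $\limsup_{\sigma\to\infty}\sigma^{-n}N(\sigma)\le W(b)$;
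\item[(iii)] $b$ is a flux trace of $A$.
\end{enumerate}
\end{theorem}

The upper bound for $N$ follows the scheme of \cite{BS2}: a uniform estimate disposes of a small part of the weight, and the rest is localised. For \eqref{riesz} we use the averaged variational principle, which originates with Kr\"oger \cite{Kro}, see also \cite{EHIS}. The trial functions are decaying exponentials of the kind used in boundary determination for the Calder\'on problem \cite{Bro}. Their energy is linear in $A$, so that on average it only sees the weak trace. The main point is that any oscillation incompatible with (iii) allows one to improve on these trial functions, and so creates a surplus of eigenvalues of leading order.

\subsection{Variational characterisation and known estimates}
Functions are complex valued, and the dot denotes the bilinear product on $\mathbb C^d$. Put $\CE(u)=\int_\Omega A\nabla u\cdot\nabla\bar u$. Problem \eqref{prob} is understood variationally: $N(\sigma)$ is the maximal dimension of a subspace of $H^1(\Omega)$ on which the form $\CE(u)-\sigma\int_{\del\Omega}\varrho|u|^2\de S$ is negative definite. We rely on two published results.

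\begin{enumerate}
\item[(A)] For every $0\le q\in\CX$ and $\tau>0$ there is a subspace of $H^1(\Omega)$ of codimension at most $1+C_\Omega\|q\|_\CX^n\tau^{-n}$ on which
$\int_{\del\Omega}q|u|^2\de S\le\tau\int_\Omega|\nabla u|^2$.
This is \cite[Theorem 2.1]{Roz} combined with the Poincar\'e inequality. The standing assumption of \cite{Roz} that $\del\Omega$ is connected plays no role in its proof.
\item[(B)] Formula \eqref{weyl} holds if $\Omega$ is a cube, $A$ is constant and the weight is bounded and nonnegative. This is a special case of the theorem of Agranovich \cite{Agr}, see also \cite[Theorem 1.1]{Roz}.
\end{enumerate}

\subsection*{Plan of the paper}
In Section \ref{sec:traces} we transfer the different notions of trace to a flat boundary, and prove a rigidity lemma for conductivities that preserve exponential solutions. Theorems \ref{thm:scalar} and \ref{thm:main} are proved in Section \ref{sec:asymptotics}. Section \ref{sec:examples} contains examples on both sides of the threshold. Section \ref{sec:remarks} treats planar domains with non-Lipschitz boundary and comments on the scope of the results.

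\section{Traces and blow-ups}\label{sec:traces}

\subsection{Convergence in flux}
Weak-$*$ convergence always refers to $L^\infty_\loc$, and the divergence of a matrix field is taken row by row.

\begin{lemma}\label{lem:flux}
Let $M_j$ be uniformly bounded matrix fields on $O$ and let $M$ be constant.
\begin{enumerate}
\item[(a)] $M_j\to M$ in flux if and only if $M_j\to M$ weak-$*$ and $\dv M_j\to0$ in $H^{-1}_\loc(O)$.
\item[(b)] Convergence in $L^1_\loc$ implies convergence in flux. The converse holds if $M_j-M=m_jI$ with $m_j$ real and scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the direct implication, take $w_j$ linear, and then take $w_j$ supported in the set $\{\varphi=1\}$. For the converse we may assume that $w_j\to w$ weakly in $H^1_\loc$ and strongly in $L^2_\loc$. Write
\[
\varphi\nabla w_j=\varphi\nabla w+\nabla\big(\varphi(w_j-w)\big)-(w_j-w)\nabla\varphi.
\]
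After multiplication by $M_j-M$ and integration, the three terms tend to zero by weak-$*$ convergence, by the condition on the divergence, and by boundedness, respectively.

(b) The first claim follows from the Cauchy--Schwarz inequality. For the second, let $\varphi$ be real and let $v_j$ be the Newtonian potential with $\Delta v_j=\varphi m_j$. It is bounded in $H^2_\loc$. Apply the $i$th component of Definition \ref{def:flux} to $w_j=\del_iv_j$ and sum over $i$. This gives $\int\varphi^2m_j^2\to0$.
\end{proof}

By dominated convergence and a diagonal argument, $b$ is a strong trace precisely when Definition \ref{def:fluxtrace} is satisfied with convergence in $L^1_\loc$ in place of convergence in flux. Thus strong traces are flux traces, and \emph{for isotropic conductivities the two notions coincide}.

\subsection{Flattening the boundary}
A \emph{chart} is, up to a rigid motion, a map $X(y,t)=(y,\psi(y)+t)$ on $U\times(-h,h)$. Here $U\subset\R^n$ is an open cube, $\psi$ is Lipschitz, and $X(y,t)$ lies in $\Omega$, on $\del\Omega$ or outside $\overline\Omega$ according as $t>0$, $t=0$ or $t<0$. We identify $y$ with $X(y,0)$. The map $X$ preserves volume, and $P=(DX)^{-1}$ depends only on $y$. Set
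\[
\gamma=(1+|\nabla\psi|^2)^{1/2},\qquad B=P\,(A\circ X)\,P^{\mathsf T},\qquad\beta=P\,b\,P^{\mathsf T},\qquad\rho=\gamma\varrho.
\]
In the coordinates $(y,t)$, problem \eqref{prob} has conductivity $B$ and weight $\rho$. We have $K_1^{-1}I\le B\le K_1I$ for some $K_1$. For $z=(z',t)\in\R^d_+=\R^n\times(0,\infty)$ define
\[
B_{y,r}(z)=B(y+rz',rt),\qquad\rho_{y,r}(z')=\rho(y+rz').
\]

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item[(a)] The field $b$ is the weak trace of $A$ if and only if, in every chart,
\begin{equation}\label{weakchart}
\lim_{r\to0}\int_U\int_{\R^d_+}\Phi(y,z)\big(B_{y,r}(z)-\beta(y)\big)\de z\de y=0
\end{equation}
for all bounded measurable $\Phi$ with compact support in $U\times\overline{\R^d_+}$.
\item[(b)] For almost every $y\in U$ and every sequence $r_j\to0$, with $x=X(y,0)$, one has $A_{x,r_j}\to b(x)$ in flux on $T_x$ if and only if $B_{y,r_j}\to\beta(y)$ in flux on $\R^d_+$.
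\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta(y,t)=\dist(X(y,t),\del\Omega)$. Then $\delta(y,t)\ge ct$ for small $t>0$, locally uniformly in $y$. Moreover $\delta(y,rt)/r\to t/\gamma(y)$ wherever $\psi$ is differentiable. Hence, if $s>0$ and $\varphi\in C(\overline\Omega)$ is supported in the chart, dominated convergence gives
\[
\frac1r\int_{\Omega_{sr}}\varphi A\de x-s\int_{\del\Omega}\varphi\,b\de S
=\int_U\int_0^{s\gamma(y)}\varphi(y)\big(A(X(y,rt))-b(y)\big)\de t\de y+o(1).
\]
The functions $\varphi(y)\one_{\{t<s\gamma(y)\}}$ span a dense subspace of $L^1(U\times(0,\infty))$, as the substitution $t=\gamma(y)t'$ shows. So $b$ is the weak trace if and only if $B(y,rt)\to\beta(y)$ weak-$*$, as functions of $(y,t)$, in every chart. Now substitute $y\mapsto y-rz'$ in \eqref{weakchart}. By continuity of translations in $L^1$, the integral there differs by $o(1)$ from the pairing of $B(y,rt)-\beta(y)$ with $\int\Phi(y,z',t)\de z'$. The claim follows.

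(b) Let $y$ be a point of differentiability of $\psi$ and a Lebesgue point of $\nabla\psi$. The maps $F_j(z)=r_j^{-1}(X(y+r_jz',r_jt)-x)$ preserve volume and are uniformly bi-Lipschitz. They converge locally uniformly to a linear map $F$ which takes $\R^d_+$ onto $T_x$. Also $P_j=(DF_j)^{-1}\to P(y)$ in $L^2_\loc$. The correspondence $w_j\mapsto\tilde w_j=w_j\circ F_j$ and its inverse preserve boundedness in $H^1_\loc$, and
\[
(B_{y,r_j}-\beta(y))\nabla\tilde w_j=P_j\big[(A_{x,r_j}-b(x))\nabla w_j\big]\circ F_j+\big(P_jb(x)P_j^{\mathsf T}-\beta(y)\big)\nabla\tilde w_j.
\]
The last term tends to zero in $L^1_\loc$, and the field in square brackets is bounded in $L^2_\loc$. For $\varphi\in C_c^\infty(\R^d_+)$, the functions $(\varphi P_j)\circ F_j^{-1}$ converge in $L^2$ to $(\varphi\circ F^{-1})P(y)$, with supports in a fixed compact subset of $T_x$. Since $P(y)$ is invertible, the two statements are equivalent.
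\end{proof}

In particular, a flux trace satisfies \eqref{weakchart} by dominated convergence, so it is a weak trace. A weak trace inherits the bounds $K_1^{-1}I\le\beta\le K_1I$.

\subsection{Exponential solutions and rigidity}
Let $\beta$ be a constant positive definite matrix, written in block form as
\[
\beta=\begin{pmatrix}\beta'&\beta''\\ (\beta'')^{\mathsf T}&\beta_0\end{pmatrix},\qquad\beta''\in\R^n,\quad\beta_0>0.
\]
For $\xi\in\R^n\setminus\{0\}$ set
\[
p=p_\beta(\xi)=\big(\beta_0\,\beta'\xi\cdot\xi-(\beta''\cdot\xi)^2\big)^{1/2},\qquad
\zeta=\zeta_\beta(\xi)=\Big(i\xi,\,-\frac{p+i\beta''\cdot\xi}{\beta_0}\Big),
\]
and $u_\xi(z)=e^{\zeta\cdot z}$. Then $\beta\zeta\cdot\zeta=0$, so $\dv(\beta\nabla u_\xi)=0$. Moreover,
\begin{equation}\label{energy}
|u_\xi|=e^{-pt/\beta_0},\qquad\int_0^R\beta\nabla u_\xi\cdot\nabla\bar u_\xi\de t=p\,(1-e^{-2pR/\beta_0}).
\end{equation}
The quadratic form $p^2$ has determinant $\beta_0^{n-1}\det\beta$. In a chart, $\beta_0=\gamma^2\,b\nu\cdot\nu$ and $\det\beta=\det b$. Therefore the measure integrated in \eqref{weyl} to produce $W(b)$ is $w(y)\de y$, where
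\begin{equation}\label{density}
w(y)=(2\pi)^{-n}\big|\{\xi:p_{\beta(y)}(\xi)<\rho(y)\}\big|.
\end{equation}

For $R>0$ let $Q_R=(-R/2,R/2)^n$ and $C_R=Q_R\times(0,R)$. We identify $Q_R$ with the bottom face of $C_R$. The failure of $u_\xi$ to solve the equation with conductivity $M$ is measured by
\[
G_H(M,\beta,\xi)=\|\dv(M\nabla u_\xi)\|^2_{H^{-1}(C_H)},
\]
where $H^{-1}(C_H)$ is the dual of $H^1_0(C_H)$ with the norm $\|\nabla\cdot\|_{L^2}$. On compact sets of pairs $(\beta,\xi)$, the function $G_H$ is bounded and Lipschitz, uniformly in $|M|\le K_1$.

\begin{lemma}\label{lem:rigid}
Let $M_j$ be uniformly bounded real symmetric matrix fields, each $C_H$ being contained in the domain of $M_j$ for large $j$. Suppose that $G_H(M_j,\beta,\xi)\to0$ for all integers $H\ge1$ and all sufficiently small $\xi\ne0$. Set
\[
\lambda_j=\frac1d\tr\Big(\beta^{-1}\int_{C_1}M_j\de z\Big).
\]
Then $M_j-\lambda_j\beta\to0$ in flux on $\R^d_+$.
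\end{lemma}

\begin{proof}
Multiplication by $u_\xi^{-1}$ is bounded on $H^{-1}(C_H)$, so
\[
\dv(M_j\zeta)+M_j\zeta\cdot\zeta\longrightarrow0\quad\text{in }H^{-1}(C_H).
\]
Replacing $\xi$ by $\xi/2$ replaces $\zeta$ by $\zeta/2$. Hence the two terms tend to zero separately, and by homogeneity they do so for every $\xi\neq0$. Write $\zeta=-(p/\beta_0)e_d+if(\xi)$, where $f(\xi)=(\xi,-\beta''\cdot\xi/\beta_0)$. The vectors $e_d$ and $f(\xi)$ span $\R^d$, so $\dv M_j\to0$ in $H^{-1}_\loc$.

Let $M$ be a weak-$*$ limit of a subsequence. At almost every point, $M\zeta\cdot\zeta=0$ for all $\xi$. That is,
\[
Me_d\cdot f(\xi)=0,\qquad Mf(\xi)\cdot f(\xi)=(p/\beta_0)^2\,Me_d\cdot e_d.
\]
These relations determine a symmetric matrix up to a factor, and $\beta$ satisfies them. Thus $M=\lambda(z)\beta$. Since $0=\dv M=\beta\nabla\lambda$, the function $\lambda$ is constant, and it equals the limit of $\lambda_j$ along the subsequence. It follows that $M_j-\lambda_j\beta\to0$ weak-$*$ along the whole sequence, and Lemma \ref{lem:flux}(a) applies.
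\end{proof}

\section{Spectral asymptotics}\label{sec:asymptotics}

\subsection{Cell problems}
Choose finitely many charts $X_k$ and open sets $V_k\Subset U_k$ whose images in $\del\Omega$ are disjoint and cover $\del\Omega$ up to a null set. Let
\[
V_k^\eps=\{y:\dist(y,\R^n\setminus V_k)\ge\eps\}.
\]
These sets are compact and have disjoint images. We write $V$ and $V^\eps$ for the disjoint unions over $k$, equipped with Lebesgue measure, and omit the index $k$ from now on. By \eqref{density}, $W(b)=\int_Vw\de y$.

Given a conductivity $M$ on $C_R$ and a weight $q\ge0$ on $Q_R$, let $N^{\mathrm N}_R(s;M,q)$ be the maximal dimension of a subspace of $H^1(C_R)$ on which
\[
\int_{C_R}M\nabla u\cdot\nabla\bar u-s\int_{Q_R}q|u|^2
\]
is negative definite. Define $N^{\mathrm D}_R(s;M,q)$ in the same way, using functions that vanish on $\del C_R\setminus Q_R$.

The \emph{cell} with centre $y$ is the set $X((y,0)+rC_R)$. After rescaling, the Steklov problem on this cell with spectral parameter $s/r$ becomes the problem above with $M=B_{y,r}$ and $q=\rho_{y,r}$. Let $y$ run through a translate of the lattice $rR\,\Z^n$ in each chart. For small $r$, the cells whose bases meet $V^\eps$ are pairwise disjoint. Dirichlet bracketing, followed by averaging over the translates, gives
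\begin{equation}\label{dirichlet}
r^nN(s/r)\ge R^{-n}\int_{V^\eps}N^{\mathrm D}_R(s;B_{y,r},\rho_{y,r})\de y.
\end{equation}
Now let $\varrho'$ be a bounded weight supported in $V^\eps$, with counting function $N'$ and chart representative $\rho'$. Neumann bracketing and the same averaging give
\begin{equation}\label{neumann}
r^nN'(s/r)\le R^{-n}\int_{\{\dist(y,V^\eps)\le nRr\}}N^{\mathrm N}_R(s;B_{y,r},\rho'_{y,r})\de y.
\end{equation}
Both integrands are lower semicontinuous in $y$, hence measurable.

\begin{lemma}\label{lem:usc}
Suppose that $K_1^{-1}I\le M_j\le K_1I$ and that $M_j\to\beta$ in flux on $C_R$. Let $q_j\ge0$ be uniformly bounded and converge in $L^1(Q_R)$ to a constant $q>0$. Then, for $0<s<s'$,
\[
\limsup_{j\to\infty}N^{\mathrm N}_R(s;M_j,q_j)\le N^{\mathrm N}_R(s';\beta,q).
\]
\end{lemma}

\begin{proof}
There is a closed subspace $L\subset H^1(C_R)$ of codimension $N^{\mathrm N}_R(s';\beta,q)$ on which $\int\beta\nabla u\cdot\nabla\bar u\ge s'q\int_{Q_R}|u|^2$. If the claim fails, then along a subsequence there are $u_j\in L$ with
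\[
\int_{Q_R}|u_j|^2=1,\qquad\int_{C_R}M_j\nabla u_j\cdot\nabla\bar u_j<s\int_{Q_R}q_j|u_j|^2.
\]
We may assume that $u_j\to u\in L$ weakly in $H^1(C_R)$ and strongly in $L^2(Q_R)$. The right-hand side then tends to $sq$. For smooth $v$ and $\varphi\in C_c^\infty(C_R)$ with $0\le\varphi\le1$,
\[
\int M_j\nabla u_j\cdot\nabla\bar u_j\ge2\re\int\varphi M_j\nabla u_j\cdot\nabla\bar v-\int\varphi M_j\nabla v\cdot\nabla\bar v.
\]
Convergence in flux allows us to pass to the limit on the right. Letting $v\to u$ and $\varphi\nearrow1$, we obtain $sq\ge\int\beta\nabla u\cdot\nabla\bar u\ge s'q$, which is a contradiction.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
If $b$ is a flux trace of $A$ along a sequence $r_j\to0$, then
\[
\limsup_{j\to\infty}r_j^nN(1/r_j)\le W(b).
\]
\end{prop}

\begin{proof}
Pass to a subsequence which realises the upper limit, and along which $B_{y,r_j}\to\beta(y)$ in flux for almost every $y\in V$. Fix $\eta\in(0,1/2)$ and put $s=(1-\eta)^{-1}$, $s'=(1-2\eta)^{-1}$. If $\eps$ is small, the weight $\varrho'=\min(\varrho,1/\eps)\one_{V^\eps}$ satisfies $\|\varrho-\varrho'\|_\CX\le\eta^2$. By (A), on a subspace of codimension at most $1+C\eta^nr^{-n}$ we have
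\[
r^{-1}\int_{\del\Omega}(\varrho-\varrho')|u|^2\de S\le\eta\,\CE(u).
\]
Consequently $N(1/r)\le N'(s/r)+1+C\eta^nr^{-n}$.

For fixed $R$, the integrand in \eqref{neumann} is bounded uniformly in $y$ and $r$, by comparison with a constant conductivity and a constant weight. Lemma \ref{lem:usc} applies at almost every $y\in V^\eps$, since $\rho'_{y,r}\to\rho'(y)>0$ in $L^1(Q_R)$ at Lebesgue points. Fatou's lemma yields
\[
\limsup_{j\to\infty}r_j^nN(1/r_j)\le\int_{V^\eps}R^{-n}N^{\mathrm N}_R(s';\beta(y),\rho'(y))\de y+C\eta^n.
\]
By scaling, the integrand equals $R^{-n}N^{\mathrm N}_1(Rs';\beta(y),\rho'(y))$. By (B) and the same comparison, it is bounded uniformly for $R\ge1$, and as $R\to\infty$ it converges to a limit not exceeding $(s')^nw(y)$. Let $R\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{The lower bound and its case of equality}
In this subsection $b$ is the weak trace of $A$. We abbreviate $\rho=\rho(y)$ and $p=p_{\beta(y)}(\xi)$, and $u_\xi$ is the exponential solution for $\beta(y)$. For $\eps\in(0,1)$ let
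\[
Y^\eps=\{y\in V^\eps:\eps\le\rho(y)\le1/\eps\},\qquad\Lambda^\eps=\{\xi:\eps<|\xi|<1/\eps\}.
\]
Let $H\ge1$ be an integer and let $R\ge3H$ be an odd multiple of $H$. Define
\begin{align*}
\theta(y,r)&=\int_{Q_R}|\rho_{y,r}-\rho(y)|\de z',\\
\ell(y,\xi,r)&=R^{-n}\int_{C_R}\big(B_{y,r}-\beta(y)\big)\nabla u_\xi\cdot\nabla\bar u_\xi\de z,\\
\Gamma(y,\xi,r)&=K_1^{-1}R^{-n}\sum_vG_H\big(B_{y+rv,r},\beta(y),\xi\big).
\end{align*}
The sum runs over the $(R/H-2)^n$ points $v\in H\Z^n$ with $|v|_\infty\le(R-3H)/2$. For $\xi\in\Lambda^\eps$, both $|\ell|$ and $\Gamma$ are bounded by a constant $C_\eps$ that does not depend on $R$, $H$, $y$ or $r$.

\begin{lemma}\label{lem:cell}
For $y\in Y^\eps$ and all small $r$,
\[
R^{-n}\int_0^1N^{\mathrm D}_R(s;B_{y,r},\rho_{y,r})\de s\ge\frac1{(2\pi)^n\rho}\int_{\Lambda^\eps}(\rho-p-\ell+\Gamma)_+\de\xi-\frac{C_\eps}R-C_{\eps,R}\,\theta.
\]
\end{lemma}

\begin{proof}
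Let $E$ be the energy with conductivity $B_{y,r}$ on $C_R$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q_R,\rho_{y,r}\de z')$. Let $\mu_j$ be the eigenvalues of the Dirichlet cell problem, and let $f_j$ be the orthonormal traces of its eigenfunctions. The integral on the left equals $\sum_j(1-\mu_j)_+$. By the spectral theorem, every $\phi\in H^1(C_R)$ which vanishes on $\del C_R\setminus Q_R$ satisfies
\begin{equation}\label{avp}
\big(\|\phi\|^2-E(\phi)\big)_+\le\sum_j(1-\mu_j)_+|\langle\phi,f_j\rangle|^2.
\end{equation}

We now choose the trial functions. Put $g(z)=\min\{1,\dist(z,\del C_R\setminus Q_R)\}$ and let $\xi\in\Lambda^\eps$. The function $u_\xi$ decays exponentially in $t$, so \eqref{energy} gives
\[
E(gu_\xi)\le R^n(p+\ell)+C_\eps R^{n-1},\qquad\|gu_\xi\|^2\ge R^n\rho-C_\eps R^{n-1}-\theta.
\]
The boxes $C_H+(v,0)$ are disjoint, and $g=1$ on each of them. Adding a corrector $\chi\in H_0^1(C_H+(v,0))$ to $gu_\xi$ leaves the trace unchanged. It changes the energy by at most
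\[
2\re\int B_{y,r}\nabla u_\xi\cdot\nabla\bar\chi+K_1\int|\nabla\chi|^2.
\]
A horizontal translation multiplies $u_\xi$ by a constant of modulus one. Hence the minimum of this expression over $\chi$ is $-K_1^{-1}G_H(B_{y+rv,r},\beta(y),\xi)$. Using the best corrector in every box, we obtain $\phi_\xi$ with trace $ge^{i\xi\cdot z'}$ such that
\begin{equation}\label{trial}
\|\phi_\xi\|^2-E(\phi_\xi)\ge R^n(\rho-p-\ell+\Gamma)-C_\eps R^{n-1}-\theta.
\end{equation}

It remains to average over $\xi$. If $c\in L^2(\Lambda^\eps)$ has norm one and $F(z')=\int c(\xi)e^{i\xi\cdot z'}\de\xi$, then $\int_{\R^n}|F|^2=(2\pi)^n$ and $|F|^2\le|\Lambda^\eps|$. Thus $\|gF\|^2\le(2\pi)^n\rho+|\Lambda^\eps|\theta$. By duality,
\[
\int_{\Lambda^\eps}|\langle\phi_\xi,f_j\rangle|^2\de\xi\le(2\pi)^n\rho+|\Lambda^\eps|\,\theta\qquad\text{for every }j.
\]
Insert \eqref{trial} into \eqref{avp} and integrate over $\Lambda^\eps$. Since $\rho\ge\eps$ and $\rho-p-\ell+\Gamma$ is bounded, the lemma follows.
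\end{proof}

\begin{prop}\label{prop:lower}
Inequality \eqref{riesz} holds. If $\sigma^{-n-1}\CR(\sigma)\to W(b)/(n+1)$, then $b$ is a flux trace of $A$.
\end{prop}

\begin{proof}
Set
\[
Z^\eps=Y^\eps\times\Lambda^\eps,\qquad Z^\eps_-=Z^\eps\cap\{p<\rho\},\qquad\de\mu=\frac{\de\xi\de y}{(2\pi)^n\rho(y)}.
\]
These sets increase as $\eps\searrow0$. Because $p$ is homogeneous of degree one in $\xi$, monotone convergence and \eqref{density} give
\[
\Delta_\eps:=\frac{W(b)}{n+1}-\int_{Z^\eps_-}(\rho-p)\de\mu\searrow0.
\]
We have $r\CR(1/r)=\int_0^1N(s/r)\de s$, and $\int_{Y^\eps}\theta\de y\to0$ as $r\to0$. Hence \eqref{dirichlet} and Lemma \ref{lem:cell} imply that, for fixed $\eps$, $H$ and $R$,
\begin{equation}\label{master}
r^{n+1}\CR(1/r)\ge\int_{Z^\eps}(\rho-p-\ell+\Gamma)_+\de\mu-\frac{C_\eps}R-o(1),\qquad r\to0.
\end{equation}
The weak trace enters through \eqref{weakchart}, which gives
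\begin{equation}\label{ell}
\int_{Z^\eps_-}\ell\de\mu\longrightarrow0,\qquad r\to0.
\end{equation}

\emph{Step 1: the gain from the correctors.} In the term of $\Gamma$ indexed by $v$, substitute $y\mapsto y-rv$. The function $G_H$ is bounded and Lipschitz in $\beta$. Translations act continuously in $L^1$ on $\beta$ and on the density of $\mu$ restricted to $Z_-^\eps$. Hence every term has the same integral over $Z^\eps_-$, up to $o(1)$. With $c_H=K_1^{-1}(3H)^{-n}$ we get
\[
\int_{Z^\eps_-}\Gamma\de\mu\ge c_HD^\eps_H(r)-o(1),\qquad D^\eps_H(r):=\int_{Z^\eps_-}G_H(B_{y,r},\beta(y),\xi)\de\mu.
\]
The quantity $D_H^\eps$ does not depend on $R$. In \eqref{master}, restrict the integral to $Z^\eps_-$ and drop the positive part. Using \eqref{ell} and letting $R\to\infty$, we find
\begin{equation}\label{gain}
\liminf_{r\to0}\big(r^{n+1}\CR(1/r)-c_HD^\eps_H(r)\big)\ge\frac{W(b)}{n+1}-\Delta_\eps.
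\end{equation}
As $\eps\to0$, this proves \eqref{riesz}.

From now on assume that $r^{n+1}\CR(1/r)\to W(b)/(n+1)$. Then \eqref{gain} gives $\limsup_{r\to0}D_H^\eps(r)\le\Delta_\eps/c_H$. The left-hand side does not decrease as $\eps\searrow0$, while the right-hand side tends to zero. Therefore $D^\eps_H(r)\to0$ for all $\eps$ and $H$.

\emph{Step 2: the blow-ups are multiples of $\beta$.} Let $r_j\to0$. By a diagonal argument, we may pass to a subsequence along which $G_H(B_{y,r_j},\beta(y),\xi)\to0$ for every $H$ and almost every $(y,\xi)$ with $y\in V$ and $p<\rho$. By equicontinuity in $\xi$, for almost every $y$ this holds for all $\xi$ with $0<p<\rho$. Lemma \ref{lem:rigid} provides measurable functions $\lambda_j\colon V\to[K_1^{-2},K_1^2]$ such that
\begin{equation}\label{multiple}
B_{y,r_j}-\lambda_j(y)\beta(y)\longrightarrow0\quad\text{in flux, for almost every }y\in V.
\end{equation}

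\emph{Step 3: the multiple is one.} For $(y,\xi)\in Z^\eps$ consider the nonnegative $1$-Lipschitz function
\[
\Psi(\tau)=(\rho-\tau)_+-\one_{\{p<\rho\}}(\rho-\tau).
\]
Discarding $\Gamma\ge0$ in \eqref{master} and using \eqref{ell}, we obtain
\[
\limsup_{r\to0}\int_{Z^\eps}\Psi(p+\ell)\de\mu\le\Delta_\eps+\frac{C_\eps}R.
\]
By \eqref{multiple} and \eqref{energy}, for almost every $y$ and all $\xi\in\Lambda^\eps$,
\[
\limsup_{j\to\infty}\big|p+\ell(y,\xi,r_j)-\lambda_j(y)p\big|\le\frac{C_\eps}R.
\]
All these quantities are bounded, so Fatou's lemma applies. Letting $R\to\infty$, we get
\begin{equation}\label{slack}
\limsup_{j\to\infty}\int_{Z^\eps}\Psi(\lambda_jp)\de\mu\le\Delta_\eps.
\end{equation}
The function $\xi\mapsto\Psi(\lambda p)$ vanishes unless $p$ lies between $\rho$ and $\rho/\lambda$. By homogeneity,
\[
\frac1{(2\pi)^n\rho}\int_{\R^n}\Psi(\lambda p)\de\xi=\frac{w(y)}{n+1}\big(\lambda^{-n}-1+n(\lambda-1)\big).
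\]
Fix $\eps_0$. For $\eps$ small enough and all $y\in Y^{\eps_0}$, the set $\Lambda^\eps$ contains the support of $\xi\mapsto\Psi(\lambda_j(y)p)$. Letting $\eps\to0$ in \eqref{slack}, we conclude that
\[
\int_{Y^{\eps_0}}w\,\big(\lambda_j^{-n}-1+n(\lambda_j-1)\big)\de y\longrightarrow0.
\]
The expression in parentheses is a strictly convex function of $\lambda_j$, with minimum zero at $\lambda_j=1$, and $w>0$ almost everywhere. Since $\eps_0$ is arbitrary, $\lambda_j\to1$ in measure on $V$, hence almost everywhere along a further subsequence. By \eqref{multiple} and Lemma \ref{lem:chart}(b), $b$ is a flux trace.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:scalar}}
Inequality \eqref{riesz} is part of Proposition \ref{prop:lower}. Clearly (i) implies (ii), and (iii) implies (ii) by Proposition \ref{prop:upper}.

Assume (ii). Integrating in $\sigma$ and comparing with \eqref{riesz}, we see that
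\[
\sigma^{-n-1}\CR(\sigma)\longrightarrow\frac{W(b)}{n+1}.
\]
Proposition \ref{prop:lower} then gives (iii). Since $N$ is nondecreasing, for $0<\eta<1$ we also have
\[
\eta\sigma N(\sigma)\ge\CR(\sigma)-\CR((1-\eta)\sigma).
\]
Letting $\sigma\to\infty$ and then $\eta\to0$ yields $\liminf\sigma^{-n}N(\sigma)\ge W(b)$. Together with (ii), this is (i), and Theorem \ref{thm:main} is proved.

Theorem \ref{thm:scalar} follows, because flux traces and strong traces coincide for isotropic conductivities. \qed

\section{Examples}\label{sec:examples}
Throughout this section $\varrho=1$.

\subsection{Conductivities with strong traces}

\begin{prop}\label{prop:good}
Weyl's law \eqref{weyl} holds if the entries of $A$ belong to $BV(\Omega)$, or to $W^{s,p}(\Omega)$ with $1<p<\infty$ and $sp>1$. Moreover, for an arbitrary conductivity $A$ on $\R^d$, it holds on the translate $\Omega+v$ for almost every $v\in\R^d$.
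\end{prop}

\begin{proof}
By Theorem \ref{thm:main} and dominated convergence, it is enough to find $b$ such that
\[
r^{-d}\int_{\Omega\cap B(x,r)}|A-b(x)|\longrightarrow0\qquad\text{for almost every }x\in\del\Omega.
\]
For $BV$ this is the trace theorem \cite[Theorem 3.87]{AFP}. A function in $W^{s,p}(\Omega)$ extends to $\R^d$. If $sp>1$, its non-Lebesgue points form a set of zero $n$-dimensional Hausdorff measure \cite[Chapters 5 and 6]{AH}. For the last claim, the non-Lebesgue points of $A$ form a null set in $\R^d$. By Fubini's theorem, this set meets $\del\Omega+v$ in a set of zero surface measure for almost every $v$.
\end{proof}

\subsection{Layered media}
Let $\Omega=(0,1)^d$ and $a(x)=2+\sin(1/x_d)$. The weak trace of $a$ equals $2$ on the face $\{x_d=0\}$, and it is not a strong trace. By Theorem \ref{thm:scalar}, formula \eqref{weyl} fails for $A=aI$.

Now take $A=\diag(a,1,\dots,1)$. On the same face, the blow-ups are divergence free and converge weak-$*$ to $\diag(2,1,\dots,1)$. At almost all other boundary points $A$ is continuous. By Lemma \ref{lem:flux}(a), $A$ has a flux trace, and \eqref{weyl} holds although there is no strong trace. Thus the assumption of isotropy cannot be removed from Theorem \ref{thm:scalar}.

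\subsection{Failure at the critical regularity}

\begin{prop}\label{prop:bad}
Let $\Omega$ be the unit ball of $\R^d$, $d\ge2$, and let $0<\delta<1$. There is $a\in C^\infty(\Omega)$ with $|a-1|\le\delta$ and weak trace $1$, which belongs to $W^{1/p,p}(\Omega)$ for every $1<p<\infty$, and for which
\[
\liminf_{\sigma\to\infty}\sigma^{-n}N(\sigma)\le W(I)<\limsup_{\sigma\to\infty}\sigma^{-n}N(\sigma).
\]
\end{prop}

\begin{proof}
Write $t=1-|x|$. Choose $f\in C_c^\infty(0,1)$ with $0\le f\le1$ and $f(1/2)=1$. Set $a=1$ for $t\ge e^{-e}$, and otherwise
\[
a(x)=1+\delta\sum_{j\ge1}f\big(\log\log(1/t)-j\big)\cos(jx_1).
\]
At most one term is nonzero at each point, and its index tends to infinity as $t\to0$. By the Riemann--Lebesgue lemma, applied on concentric spheres, the weak trace is $1$. Near the boundary,
\begin{equation}\label{gradient}
|\nabla a|\le\frac C{t\log(1/t)},
\end{equation}
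so $t^{1-1/p}\nabla a\in L^p(\Omega)$ for every $p>1$. For a bounded function this implies $a\in W^{1/p,p}(\Omega)$, by the weighted embedding in the proof of \cite[Theorem 4.1]{JK}.

Let $r_j=\exp(-e^j)$ and $x\in\del\Omega$. On compact subsets of $T_x$, the value of $\log\log(1/t)$ at $x+r_jz$ is $j+o(1)$, so $a_{x,r_j}=1$ there for large $j$. Proposition \ref{prop:upper} gives the first inequality.

For $r_j'=\exp(-e^{j+1/2})$ we have instead $a_{x,r_j'}-1-\delta\cos(jx_1)\to0$, locally uniformly on $T_x$. Since $\int_{\del\Omega}|\cos(jx_1)|\de S$ does not tend to zero, the trace is not strong. Theorem \ref{thm:scalar} gives the second inequality.
\end{proof}

\begin{remark}
By \eqref{gradient}, $t|\nabla a|^2\de x$ is a vanishing Carleson measure. Conditions of this type are the standard hypothesis for the $L^p$ solvability of boundary value problems \cite{DPP}. The example shows that they do not suffice for Weyl's law.
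\end{remark}

\section{Further remarks and extensions}\label{sec:remarks}

\subsection{Planar domains with rough boundary}
In two dimensions, the freedom in the weight allows for boundaries that are not Lipschitz. Let $\Omega$ be a Jordan domain with rectifiable boundary, and suppose that a conformal map $\phi\colon\D\to\Omega$ satisfies $|\phi'|\in L\log L(\del\D)$. This class was considered by Karpukhin, Lagac\'e and Polterovich \cite{KLP}. It contains chord-arc domains and some domains with cusps. They define the Steklov problem on the energy space with squared norm $\int_\Omega|\nabla u|^2+\int_{\del\Omega}|u|^2$. They also prove that composition with $\phi$ is an isomorphism of this space onto $H^1(\D)$, see \cite[Proposition 1.11]{KLP}.

\begin{cor}
Let $\Omega$ be as above, let $\varrho=1$, and let $a$ be an isotropic conductivity on $\Omega$ such that $a\circ\phi$ has weak trace $b\circ\phi$ on $\del\D$. Then
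\[
N(\sigma)=\frac\sigma\pi\int_{\del\Omega}\frac{\de S}b+o(\sigma)
\]
if and only if $b\circ\phi$ is a strong trace of $a\circ\phi$.
\end{cor}

\begin{proof}
The energy $\int a|\nabla u|^2$ is conformally invariant. By the isomorphism just quoted, the problem on $\Omega$ has the same eigenvalues as the problem on $\D$ with conductivity $a\circ\phi$ and weight $|\phi'|$. This weight is positive almost everywhere, being the boundary modulus of a nonzero function in the Hardy space. Now apply Theorem \ref{thm:scalar}.
\end{proof}

\subsection{Other limits of the counting function}
Theorem \ref{thm:main} decides when the classical formula \eqref{weyl} is correct. It does not describe the conductivities for which $\sigma^{-n}N(\sigma)$ converges to some other constant. If $A$ has a weak trace $b$, such a constant must exceed $W(b)$, by \eqref{riesz}. Proposition \ref{prop:bad} shows that in general there is no limit at all.

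\begin{thebibliography}{EHIS}

\bibitem[AH]{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.

\bibitem[Agr]{Agr} M.~S. Agranovich, \emph{On a mixed Poincar\'e--Steklov type spectral problem in a Lipschitz domain}, Russ. J. Math. Phys. \textbf{13} (2006), 239--244.

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[BS1]{BS1} M.~Sh. Birman and M.~Z. Solomyak, \emph{Spectral asymptotics of nonsmooth elliptic operators.~I}, Trudy Moskov. Mat. Obshch. \textbf{27} (1972), 3--52.

\bibitem[BS2]{BS2} M.~Sh. Birman and M.~Z. Solomyak, \emph{Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.

\bibitem[Bro]{Bro} R.~M. Brown, \emph{Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result}, J. Inverse Ill-Posed Probl. \textbf{9} (2001), 567--574.

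\bibitem[DPP]{DPP} M. Dindo\v s, S. Petermichl and J. Pipher, \emph{The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function}, J. Funct. Anal. \textbf{249} (2007), 372--392.

\bibitem[EHIS]{EHIS} A. El Soufi, E.~M. Harrell, S. Ilias and J. Stubbe, \emph{On sums of eigenvalues of elliptic operators on manifolds}, J. Spectr. Theory \textbf{7} (2017), 985--1022.

\bibitem[JK]{JK} D. Jerison and C.~E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem[JKO]{JKO} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

\bibitem[KLP]{KLP} M. Karpukhin, J. Lagac\'e and I. Polterovich, \emph{Weyl's law for the Steklov problem on surfaces with rough boundary}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No. 77. Statement numbers refer to the arXiv version.

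\bibitem[Kr\"o]{Kro} P. Kr\"oger, \emph{Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space}, J. Funct. Anal. \textbf{106} (1992), 353--357.

\bibitem[MT]{MT} F. Murat and L. Tartar, \emph{$H$-convergence}, in: Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997, 21--43.

\bibitem[Roz]{Roz} G. Rozenblum, \emph{Weyl asymptotics for Poincar\'e--Steklov eigenvalues in a domain with Lipschitz boundary}, J. Spectr. Theory \textbf{13} (2023), 755--803. Statement numbers refer to arXiv:2304.04047.

\bibitem[San]{San} L. Sandgren, \emph{A vibration problem}, Medd. Lunds Univ. Mat. Sem. \textbf{13} (1955), 1--84.

\bibitem[Sus]{Sus} T.~A. Suslina, \emph{Spectral asymptotics of variational problems with elliptic constraints in domains with piecewise smooth boundary}, Russ. J. Math. Phys. \textbf{6} (1999), 214--234.

\end{thebibliography}

\end{document}
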